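\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{mlem}{Lemma}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Rigidity of Lipschitz epigraphs for overdetermined fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the fractional version of the overdetermined problem of Berestycki, Caffarelli and Nirenberg in globally Lipschitz epigraphs. Suppose that $\fl u=f(u)$, with $f$ of Allen--Cahn type, has a bounded positive solution in such a domain, which vanishes outside and has constant fractional normal derivative. We prove that the domain is a half space and the solution is one-dimensional, in every dimension and for every $s\in(0,1)$. This was known for smooth epigraphs that are flat at infinity. In fact we only need an open set trapped between two translates of a Lipschitz epigraph, with no assumption on its regularity or topology. We first slide the solution, using an average inequality at approximate minimum points, to show that all its level sets are Lipschitz graphs. We then slide the level sets horizontally, and prove that their slopes are constant by means of a new average inequality at infinity.
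\end{abstract}

\section{Introduction}

The fractional Laplacian generates the rotationally symmetric stable processes, and it replaces the Laplacian in models of diffusion and phase transition with long range interactions. For $0<s<1$ it is given by
$$
\fl u(x)=C_{n,s}\,PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy .
$$
For bounded $u$ this makes sense as soon as $u$ is $C^\gamma$ near $x$ for some $\gamma>2s$. We then say that $u$ is \emph{regular} at $x$. Throughout, $n\ge2$.

Since the work of Serrin \cite{Se} it has been known that prescribing both the Dirichlet and the Neumann data of a solution severely restricts the shape of the domain. The fractional form of his problem is
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\fl u=f(u)&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u=0&\mbox{in }\Omega^c,\\
(\partial_\nu)_su=c_0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
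where $c_0$ is a constant, $\nu$ is the inner unit normal, and
$$(\partial_\nu)_su(x)=\lim_{t\downarrow0}t^{-s}u(x+t\nu).$$
Bounded domains were treated by Fall and Jarohs \cite{FJ}, and exterior and annular ones by Soave and Valdinoci \cite{SV}, by moving planes. For an epigraph
$$\Omega=\{x=(x',x_n)\in\R^{n-1}\times\R\mid x_n>\varphi(x')\}$$
the natural tool is the sliding method \cite{BN}. We recall what is known in this case.
\medskip

In \cite{BCN}, Berestycki, Caffarelli and Nirenberg considered the local problem ($s=1$), with a locally Lipschitz $f$ such that, for some $\delta_0>0$,
\begin{equation}\label{f}
\begin{array}{c}
f>0\mbox{ on }(0,1),\qquad f\le0\mbox{ on }[1,\infty),\\[2pt]
f(t)\ge\delta_0t\mbox{ on }[0,\delta_0],\qquad f\mbox{ is nonincreasing on }[1-\delta_0,1].
\end{array}
\end{equation}
The model is $f(u)=u-u^3$. They proved that a smooth, globally Lipschitz epigraph carrying a bounded solution is a half space, provided it is flat at infinity:
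\begin{equation}\label{flat}
\lim_{|x'|\to\infty}\big(\varphi(x'+\tau)-\varphi(x')\big)=0\quad\mbox{for every }\tau\in\R^{n-1}.
\end{equation}

In \cite{FV}, Farina and Valdinoci removed (\ref{flat}) for $n=2,3$. In \cite{WW}, Wang and Wei removed it in all dimensions, for potentials with a nondegenerate well, through the connection with minimal surfaces. Some restriction on $\varphi$ is necessary, because del Pino, Pacard and Wei \cite{DPW} found non-flat epigraphs carrying solutions for $n\ge9$. All these results concern $s=1$.

In \cite{DSV}, Dipierro, Soave and Valdinoci took up the fractional problem (\ref{P}) under (\ref{f}). They showed that a $C^2$, globally Lipschitz epigraph carrying a bounded solution is a half space if it is flat at infinity. As far as we know, it has remained open whether flatness can be dropped.

In \cite{WC}, Wu and Chen developed a direct sliding method for the fractional Laplacian. Their key idea is to evaluate the singular integral along a sequence of approximate extremum points, where it controls a weighted average of the function over the whole space. They used it to prove monotonicity in bounded domains and one-dimensional symmetry in $\R^n$.
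\medskip

Here we apply this idea to (\ref{P}) and remove the flatness assumption, for all $n$ and all $s$. We also dispense with the smoothness of $\partial\Omega$ and with the assumption that it is a graph.

Let us fix the setting. A \emph{solution} of (\ref{P}) in an open set $\Omega$ is a bounded continuous function on $\R^n$, regular in $\Omega$, which satisfies the first three lines pointwise and the last one in the following viscosity sense. For $x\in\partial\Omega$, $|\nu|=1$ and $\rho>0$,
\begin{align}
B_\rho(x+\rho\nu)\subset\Omega\ &\Longrightarrow\ \liminf_{t\downarrow0}t^{-s}u(x+t\nu)\le c_0,\label{B1}\\
B_\rho(x-\rho\nu)\subset\Omega^c\ &\Longrightarrow\ \limsup_{t\downarrow0}t^{-s}u(x+t\nu)\ge c_0.\label{B2}
\end{align}
In these two cases we speak of an interior, respectively exterior, tangent ball at $x$ with normal $\nu$. In a $C^1$ domain the classical boundary condition implies both (\ref{B1}) and (\ref{B2}). Our hypotheses are the following.
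\medskip

\textbf{(D):} There are $a_0\ge0$ and a function $\psi:\R^{n-1}\to\R$ with Lipschitz constant at most $L>0$ such that, with $H(x)=x_n-\psi(x')$,
$$\{H>a_0\}\subset\Omega\subset\{H>0\}.$$

\textbf{(H):} We have $c_0>0$, $0\le u\le1$, and $u(x)\to1$ uniformly as $H(x)\to+\infty$. The function $f$ is Lipschitz on $[0,1]$ and nonincreasing on $[1-\delta_0,1]$ for some $\delta_0\in(0,\frac12)$.
\medskip

The first step is to slide the solution together with its domain.

\begin{mthm}[Monotonicity]\label{T1}
Let $u$ be a solution of (\ref{P}), and assume (D) and (H). Then
$$u(x+\xi)\ge u(x)\quad\mbox{for all }x\in\R^n\mbox{ and all }\xi\mbox{ with }\xi_n\ge L|\xi'|.$$
The set $\Omega$ is the epigraph of an $L$-Lipschitz function, $u\in C^1(\Omega)$, and $\partial_nu>0$ in $\Omega$.
\end{mthm}

Thus the slopes $-\partial_iu/\partial_nu$ of the level sets are bounded. To see that they are constant we need a Liouville theorem relative to the measure $\partial_nu\,dx$. We state it on $\R^n_+=\{x_n>0\}$, for a measure $d\mu=h\,dx$ with $h>0$ such that, for all $x'\in\R^{n-1}$, $a\ge0$ and $\ell>0$,
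\begin{equation}\label{M}
\begin{gathered}
\int_0^\infty h(x',\tau)\,d\tau=1,\qquad \int_a^{a+\ell}h(x',\tau)\,d\tau\le A\Big(\frac{\ell}{1+a}\Big)^s,\\
\omega(T):=\sup_{x'}\int_T^\infty h(x',\tau)\,d\tau\to0\quad\mbox{as }T\to\infty.
\end{gathered}
\end{equation}
Put $Q_R=(-R,R)^{n-1}\times(0,R)$ and
$$\eta_R(x)=\zeta(|x'|_\infty/R)\,\zeta(x_n/R),\qquad\zeta(t)=\min\{1,(2-t)^+\}.$$
Define
\begin{align*}
\cE(v;Z)&=\iint_{Z\times Z}\frac{(v(x)-v(y))^2}{|x-y|^{n+2s}}\,d\mu(x)d\mu(y),\qquad\cE(v)=\cE(v;\R^n_+),\\
\cB_R(v)&=\iint v(x)v(y)\frac{(\eta_R(x)-\eta_R(y))^2}{|x-y|^{n+2s}}\,d\mu(x)d\mu(y).
\end{align*}
For a bounded continuous function $\sigma$ on $\R^n_+$, consider the following inequalities, required for all $R$ larger than some $R_0$:
\begin{align}
\cE\big(\eta_R(\sigma-k)^+\big)&\le A\,\cB_R\big((\sigma-k)^+\big)&&\mbox{for all }k\in\R,\label{C1}\\
\cE\big(\log(k-\sigma);Q_R\big)&\le A\,\cB_R(1)&&\mbox{for all }k>\sup\sigma.\label{C2}
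\end{align}

\begin{mthm}[Liouville theorem]\label{T2}
Assume (\ref{M}). If both $\sigma$ and $-\sigma$ satisfy (\ref{C1}) and (\ref{C2}), then $\sigma$ is constant.
\end{mthm}

Combining these two theorems, we obtain our main result.

\begin{mthm}[Rigidity]\label{T3}
Let $n\ge2$ and $0<s<1$. Let $u$ be a solution of (\ref{P}), and assume (D) and (H). Then $\Omega$ is a half space, and in $\Omega$ the function $u$ depends only on the distance to $\partial\Omega$.
\end{mthm}

For the nonlinearities of \cite{BCN} and \cite{DSV}, hypothesis (H) holds automatically.

\begin{mthm}\label{T4}
Let $n\ge2$, $0<s<1$, and let $f$ be locally Lipschitz and satisfy (\ref{f}). Let $\Omega$ be a globally Lipschitz epigraph or, more generally, an open set satisfying (D). If (\ref{P}) has a bounded solution $u$, then $\Omega$ is a half space and $u$ is one-dimensional.
\end{mthm}

\begin{mrem}
Condition (D) holds for the epigraph of any uniformly continuous function, since such a function stays at bounded distance from its mollification, which is Lipschitz. It also allows holes, handles and several components. The function $f$ may vanish to any order at $1$. Epigraphs that do not satisfy (D), such as those of superlinear growth, are not treated here.
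\end{mrem}

Deducing flatness from a Liouville theorem for bounded slopes goes back to Moser's result on minimal graphs \cite{M}. Barlow, Bass and Gui \cite{BBG} used this strategy for entire solutions of the local Allen--Cahn equation, and Cabr\'e and Cozzi \cite{CC} developed a De Giorgi--Moser theory on nonlocal minimal graphs. Inequalities (\ref{C1}) and (\ref{C2}) are weighted forms of the usual nonlocal Caccioppoli and logarithmic estimates, see \cite{K, DKP}.

Problem (\ref{P}) presents two further difficulties. First, the cutoff $\eta_R$ does not vanish on the boundary, where $\partial_nu$ blows up and no uniform smoothness is available. We truncate the kernel and compare $u$ with a horizontal translate \emph{at points where they take the same value}. The nonlinearity then cancels, and the overdetermined condition makes the two boundary layers cancel as well. Second, the measure $\mu$ is not doubling, and we have no decay rate for $\omega$. We therefore replace the usual local boundedness estimate by the following inequality, whose kernel is an $(n-1)$-dimensional relative of the one in \cite{WC}.

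\begin{mlem}[An average inequality at infinity]\label{L1}
Assume (\ref{M}) and (\ref{C1}). There is a constant $C$, depending only on $n,s,A$ and $\omega$, such that every function $v=(\sigma-k)^+$ satisfies
$$
\sup_{\R^n_+}v^2\le C\liminf_{r\to\infty}\int_{\R^n_+}\frac{r^{1+2s}}{(r+|x'|)^{n+2s}}\,v^2\,d\mu .
$$
\end{mlem}

\section{Boundary estimates and monotonicity}

This section is devoted to Theorem \ref{T1}. The letters $c,C$ denote positive constants which may change from line to line, and $w^\pm=\max\{\pm w,0\}$. We use three known facts.
\medskip

\textbf{(F1)} (See \cite{Bu, G} and \cite[Appendix A]{RS1}.) Let $B=B_r(x_0)$ and $q(z)=r^2-|z-x_0|^2$. If $g$ is bounded and continuous, then its Poisson integral
$$P_Bg(z)=b_{n,s}\,q(z)^s\int_{B^c}\frac{g(y)\,dy}{|q(y)|^s|y-z|^n},\qquad z\in B,$$
extended by $g$ outside $B$, is continuous in $\R^n$ and $s$-harmonic in $B$. The constant $b_{n,s}$ is such that $P_B1=1$. Moreover $\fl(q^+)^s=c_*$ in $B$, with $c_*=c_*(n,s)>0$. By the Kelvin transform, $\Phi(y)=((|y|^2-1)^+)^s|y|^{-n}$ satisfies $\fl\Phi=c_*|y|^{-n-2s}$ for $|y|>1$.
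\medskip

\textbf{(F2)} (See \cite[Corollaries 2.4 and 2.5]{RS1}.) Let $\fl v=g$ in $B_1$ and $|v(z)|\le(1+|z|)^s$ in $\R^n$. Then $\|v\|_{C^\beta(B_{1/2})}\le C(1+\|g\|_{L^\infty(B_1)})$ for $0<\beta<2s$. If $\beta>0$ and neither $\beta$ nor $\beta+2s$ is an integer, then
$$\|v\|_{C^{\beta+2s}(B_{1/2})}\le C\big(1+\|v\|_{C^\beta(B_1)}+\|g\|_{C^\beta(B_1)}\big).$$

\textbf{(F3)} (See \cite[Theorem 4.1]{RS2}.) For a unit vector $\nu$ put $U_\nu(z)=((z\cdot\nu)^+)^s$. A continuous function which is $s$-harmonic in $\{z\cdot\nu>0\}$, vanishes elsewhere, and is bounded by $C|z|^s$, is a multiple of $U_\nu$.
\medskip

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi(0)=1$, and write
$$\cA w(x)=C_{n,s}\int_{\R^n}\frac{w(y)}{(1+|x-y|)^{n+2s}}\,dy .$$
The next lemma collects the tools of \cite{WC} in the form we need. Part (iii) is also in \cite{DSV}.

\begin{lem}\label{avg}
Let $w$ be bounded and continuous in $\R^n$.

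(i) If $\inf w<0$ and $w$ is regular in $\{w<0\}$, there are points $x_k$ with $w(x_k)\to\inf w$ and
$$\fl w(x_k)\le-\cA(w-\inf w)(x_k)+o(1).$$
At a point where the infimum is attained, this holds without the error term.

(ii) Let $B$ be a ball. If $w$ is regular and $\fl w\ge0$ in $B\cap\{w<0\}$, then $w^-\le P_Bw^-$ in $B$.

(iii) If $w$ is regular and $\fl w\ge0$ in $\{w<0\}$, and $w\ge0$ in $\{H\le0\}$, then $w\ge0$ in $\R^n$.
\end{lem}

\textbf{Proof.} (i) At a minimum point the inequality follows from the definition of $\fl$. In general, choose $y_k$ with $w(y_k)<\inf w+1/k$. The function $w-\chi(\cdot-y_k)/k$ attains its minimum at some $x_k\in B_1(y_k)$, and $w(x_k)<\inf w+1/k$. For large $k$ we apply the first case to this function, which changes each side by $O(1/k)$.

(ii) The function $g=w+P_Bw^-$ is nonnegative outside $B$. At a negative minimum of $g$ we would have $w<0$, hence $\fl g\ge0$, whereas the definition gives $\fl g<0$. So $g\ge0$.

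(iii) Apply (ii) at the center of $B_r(x)$ and let $r\to\infty$. Since $\{H\le0\}$ contains an open cone and the Poisson kernel at the center is radial and scale invariant, we get $w^-(x)\le(1-c)\sup w^-$, with $c>0$ independent of $x$. Hence $w^-\equiv0$. \done

For the rest of the section, $u$ is a solution of (\ref{P}) and (D), (H) hold. Let $\Lambda$ be the Lipschitz constant of $f$.

\begin{lem}\label{int}
Suppose that there is an interior tangent ball at $x\in\partial\Omega$ with radius $\rho\le1$ and normal $\nu$. Then $u(x+\rho\nu)\le C\rho^s$, and
\begin{gather}
u(x+t\nu)\le(1-t/\rho)^{-n/2}(c_0+C\rho^s)\,t^s\qquad\mbox{for }0<t<\rho,\label{i1}\\
\int_{\{|y|<\rho,\ y\cdot\nu<0\}}\frac{u(x+y)}{|y|^{n+s}}\,dy\le C.\label{i2}
\end{gather}
\end{lem}

\textbf{Proof.} Take $x=0$ and $B=B_\rho(\rho\nu)$, so that $q(z)=2\rho\,z\cdot\nu-|z|^2$. Since $f(u)$ is bounded, (F1) and the comparison principle give
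$$\Big|\frac{u(z)}{q(z)^s}-F(z)\Big|\le C\ \mbox{ in }B,\qquad F(z):=b_{n,s}\int_{B^c}\frac{u(y)\,dy}{|q(y)|^s|y-z|^n}.$$
We have $q(t\nu)=t(2\rho-t)$. Thus (\ref{B1}) and Fatou's lemma yield
$$F(0)\le c_0(2\rho)^{-s}+C.$$
For $y\notin B$ we have $2\rho\,y\cdot\nu\le|y|^2$, so $|y-t\nu|^2\ge(1-t/\rho)|y|^2$. We also have $|y-\rho\nu|\ge|y|/2$. Therefore $F(t\nu)\le(1-t/\rho)^{-n/2}F(0)$ and $F(\rho\nu)\le2^nF(0)$, which gives the first two assertions. The third follows from the bound on $F(0)$, because $|q(y)|\le3\rho|y|$ for $|y|<\rho$. \done

Let $d(x)=\min\{1,\dist(x,\Omega^c)\}$. By the lemma, $u\le Cd^s$. For $x\in\Omega$ and $r=d(x)$, the function $r^{-s}u(x+rz)$ is then bounded by $C(1+|z|)^s$. As $f$ is Lipschitz, finitely many applications of (F2) on shrinking balls bound it in $C^\gamma(B_{1/2})$, where we fix
$$\max\{1,2s\}<\gamma<\min\{2,1+2s\}.$$
Hence $u\in C^1(\Omega)$ and, for $x\in\Omega$ and $|z|\le d(x)/2$,
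\begin{equation}\label{reg}
\begin{gathered}
u(x)\le Cd(x)^s,\qquad|\nabla u(x)|\le Cd(x)^{s-1},\\
|u(x+z)+u(x-z)-2u(x)|\le Cd(x)^{s-\gamma}|z|^\gamma.
\end{gathered}
\end{equation}
The first two bounds imply
\begin{equation}\label{hol}
|u(x)-u(y)|\le C|x-y|^s\qquad\mbox{for all }x,y\in\R^n.
\end{equation}

For $x\in\partial\Omega$ write $u_{x,r}(z)=r^{-s}u(x+rz)$. By (\ref{hol}), these functions are equicontinuous and bounded by $C|z|^s$. They satisfy $|\fl u_{x,r}|\le Cr^s$ in $(\Omega-x)/r$. So, if $x_j\in\partial\Omega$ and $r_j\to0$, a subsequence of $u_{x_j,r_j}$ converges locally uniformly. The limit is $s$-harmonic in any open set whose compact subsets eventually lie in $(\Omega-x_j)/r_j$.

\begin{lem}\label{ext}
Suppose that there are exterior tangent balls at $x_j\in\partial\Omega$ with radii $\rho_j$ and normals $\nu_j\to\nu$. Let $r_j\to0$ and $\rho_j/r_j\to\infty$. If $u_{x_j,r_j}\to v$ locally uniformly and $v\le aU_\nu$, then $a\ge c_0$.
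\end{lem}

\textbf{Proof.} Put $\Omega_j=(\Omega-x_j)/r_j$, $R_j=\rho_j/r_j$, and
$$\Phi_{R,j}(z)=(R/2)^s\,\Phi(\nu_j+z/R).$$
Then $0\le\Phi_{R,j}\le|z|^s$, and $t^{-s}\Phi_{R,j}(t\nu_j)\to1$ as $t\downarrow0$. For $R\le R_j$ we have $\fl\Phi_{R,j}>0$ in $\Omega_j$. Also $\Phi_{R_j,j}\to U_\nu$ locally uniformly. Consequently the functions $g_j=u_{x_j,r_j}-a\Phi_{R_j,j}$ satisfy $g_j^+\to0$ locally uniformly and $g_j^+\le C|z|^s$.

Fix $\delta>0$ and set $G_j=g_j-\delta\Phi_{1,j}$. We claim that $G_j\le0$ in $B_4$ for large $j$. Indeed, $G_j\le0$ outside $\Omega_j$, and $G_j<0$ on $\overline{B_4}\setminus B_3$ for large $j$. If the claim fails, $G_j$ has a positive maximum over $\overline{B_4}$ at some $z_j\in B_3\cap\Omega_j$. Then
$$-C\int_{|y|>4}\frac{g_j^+(y)}{|y|^{n+2s}}\,dy\le\fl G_j(z_j)\le Cr_j^s-c\delta .$$
The left side tends to zero, so this is impossible for large $j$. The claim and (\ref{B2}) give $c_0\le a+\delta$, and $\delta$ is arbitrary. \done

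The next estimate is one half of a boundary Harnack inequality; compare \cite{BKK}.

\begin{lem}\label{low}
Let $w\ge0$ be bounded and continuous in $\R^n$, regular in $\Omega$, with $\fl w\ge-\Lambda w$ in $\Omega$. Then $w\ge c\,u\,\cA w$ in $\R^n$, where $c>0$ does not depend on $w$.
\end{lem}

\textbf{Proof.} Let $x_0\in\Omega$, $\chi_0=\chi(\cdot-x_0)$ and $\kappa>w(x_0)/u(x_0)$. In $\Omega$,
$$\fl(u\chi_0)=\chi_0f(u)+u\fl\chi_0-C_{n,s}\int\frac{(u(x)-u(y))(\chi_0(x)-\chi_0(y))}{|x-y|^{n+2s}}\,dy .$$
This is bounded independently of $x_0$, by (\ref{hol}) and $1+s>2s$. The function $g=w-\kappa u\chi_0$ has a negative minimum at some $x\in\Omega\cap B_1(x_0)$. We have $w(x)<\kappa$ and $g-\min g\ge w-\kappa$. By Lemma \ref{avg}(i),
$$-C\kappa\le\fl g(x)\le-\cA w(x)+C\kappa .$$
Hence $\cA w(x_0)\le C\cA w(x)\le C\kappa$. Now let $\kappa\downarrow w(x_0)/u(x_0)$. \done

\textbf{Proof of Theorem \ref{T1}.} Set
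$$w^\xi(x)=u(x+\xi)-u(x),\qquad\cC=\{\xi\mid\xi_n>L|\xi'|\},\qquad\cS=\{\xi\mid w^\xi\ge0\mbox{ in }\R^n\}.$$
The set $\cS$ is closed, and $\xi\in\cS$ implies $\Omega+\xi\subset\Omega$. We always have $w^\xi\ge0$ in $\Omega^c$. If $\Omega+\xi\subset\Omega$, then
\begin{equation}\label{weq}
\fl w^\xi(x)=f(u(x+\xi))-f(u(x))\quad\mbox{in }\Omega.
\end{equation}
Note that $H$ is $(1+L)$-Lipschitz and $H(x+\xi)\ge H(x)+\xi_n-L|\xi'|$. Fix $T_0\ge a_0+1+L$ such that $u\ge1-\delta_0$ in $\{H\ge T_0\}$.

\step1 \emph{If $\xi_n-L|\xi'|\ge T_0$, then $\xi\in\cS$.}

In this case $\Omega+\xi\subset\{H>T_0\}\subset\Omega$. Where $w^\xi<0$ we have $1-\delta_0\le u(x+\xi)<u(x)$, and so $\fl w^\xi\ge0$. Lemma \ref{avg}(iii) applies.

\step2 \emph{Let $\mathcal K\subset\cC$ be compact. There is $\eps>0$ such that, if $\xi\in\mathcal K$, $\dist(\xi,\cS)<\eps$ and $\Omega+\xi\subset\Omega$, then $\xi\in\cS$.}

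Choose an integer $N$ with $N(\xi_n-L|\xi'|)\ge T_0$ on $\mathcal K$. If $\xi\in\mathcal K$ and $0\le H(x)\le T_0$, then $u(x-N\xi)=0$ and $u(x+N\xi)\ge\frac12$. So $w^\xi\ge1/(4N)$ at one of the points $x+i\xi$, $|i|\le N$. By (\ref{hol}), there is $c_1>0$ such that
\begin{equation}\label{c1}
\cA\big((w^\xi)^+\big)(x)\ge c_1\qquad\mbox{for }\xi\in\mathcal K,\ 0\le H(x)\le T_0 .
\end{equation}

Let $\xi$ be as in the statement and suppose that $\inf w^\xi=-\delta<0$. Then $\delta\le C\eps^s$ by (\ref{hol}). Take the points $x_k$ of Lemma \ref{avg}(i). They lie in $\Omega$, and $H(x_k)$ is bounded because $w^\xi\to0$ as $H\to\infty$.

Suppose that $H(x_k)\ge T_0$ along a subsequence. Then $\fl w^\xi(x_k)\ge0$ by (\ref{weq}). But $w^\xi+\delta\ge\delta$ in $\{H\le0\}$, so $\cA(w^\xi+\delta)(x_k)$ stays away from zero. This contradicts the lemma. Hence $H(x_k)\le T_0$ for large $k$, and (\ref{weq}), (\ref{c1}) give
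$$-\Lambda\delta\le\fl w^\xi(x_k)\le-c_1+o(1).$$
This is impossible if $\eps$ is small.

\step3 \emph{If $\rho>0$ and $\overline{B_\rho(\xi_0)}\subset\cS\cap\cC$, then $\dist(\Omega+\xi_0,\Omega^c)>\rho$.}

We use a ball of translations to produce tangent balls, as in Caffarelli's work on Lipschitz free boundaries \cite{Ca}. The distance is at least $\rho$. Suppose that it equals $\rho$. Since it need not be attained, let $(x_j,y_j)$ minimize
$$|x+\xi_0-y|^2+|x|^2/j\qquad\mbox{over }\overline\Omega\times\Omega^c.$$
The minimal values tend to $\rho^2$. Thus $x_j/j\to0$ and, along a subsequence, $x_j+\xi_0-y_j\to\rho\nu$ with $|\nu|=1$.

The point $y_j$ is a nearest point of $\Omega^c$ to $x_j+\xi_0$. The point $x_j$ is a nearest point of $\overline\Omega$ to $p_j=(y_j-\xi_0)/(1+1/j)$, and $x_j-p_j\to\rho\nu$. Therefore, for large $j$, both points lie on $\partial\Omega$, with an interior tangent ball at $y_j$ and an exterior one at $x_j$. In both cases the radii tend to $\rho$ and the normals tend to $\nu$. Moreover
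$$y_j-x_j\to\xi:=\xi_0-\rho\nu\in\cS\cap\cC .$$
By (\ref{weq}), Lemma \ref{low} and (\ref{c1}), there is $\kappa>0$ such that
\begin{equation}\label{gap}
u(x+\xi)\ge(1+\kappa)u(x)\qquad\mbox{whenever }\dist(x,\partial\Omega)\le1 .
\end{equation}

Choose integers $M_j\to\infty$ so slowly that $M_j^{2M_j}|y_j-x_j-\xi|\to0$. Apply Lemma \ref{int} at $y_j$, with radius $1/M_j$ and the normal $\nu_j$ found above. The $M_j$ annuli
$$\{r/M_j<|y|<M_jr\},\qquad r=M_j^{-2i},\quad i=1,\dots,M_j,$$
are disjoint and contained in $B_{1/M_j}$. By (\ref{i2}), one of these values $r=r_j$ satisfies
$$\int_{\{1/M_j<|z|<M_j,\ z\cdot\nu_j<0\}}\frac{u_{y_j,r_j}(z)}{|z|^{n+s}}\,dz\le\frac C{M_j}.$$
So a subsequence of $u_{y_j,r_j}$ converges to a function which vanishes in $\{z\cdot\nu\le0\}$ and is $s$-harmonic in $\{z\cdot\nu>0\}$. By (F3) the limit is $aU_\nu$, and (\ref{i1}) with $t=r_j$ shows that $a\le c_0$.

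Since $|y_j-x_j-\xi|/r_j\to0$, it follows from (\ref{gap}) that a further subsequence of $u_{x_j,r_j}$ converges to a function not exceeding $c_0(1+\kappa)^{-1}U_\nu$. As $c_0>0$, this contradicts Lemma \ref{ext}.

\step4 \emph{Conclusion.}

Let $\xi_0\in\cC$ be an interior point of $\cS$, and let $B_\rho(\xi_0)$ be the largest ball about $\xi_0$ contained in $\cS\cap\cC$. If its closure were in $\cC$, Steps 3 and 2 would allow us to enlarge it. Hence $\rho=\dist(\xi_0,\partial\cC)$. It follows that $\cC\cap\operatorname{int}\cS$ is relatively closed in $\cC$. It is also open, and nonempty by Step 1. Thus $\overline\cC\subset\cS$.

In particular $\Omega+\overline\cC\subset\Omega$. Together with (D), this means that $\Omega=\{x_n>\varphi(x')\}$, where $\varphi$ is $L$-Lipschitz and $0\le\varphi-\psi\le a_0$.

Finally, let $w=\tau^{-1}w^{\tau e_n}\ge0$ with $0<\tau\le1$. On every vertical line, the integral of $w$ over $\{-1\le H\le T_0\}$ is at least $\frac12$. So for fixed $x$, $\cA w(x)$ has a positive lower bound independent of $\tau$. Applying Lemma \ref{low} and letting $\tau\to0$, we obtain $\partial_nu>0$ in $\Omega$. Theorem \ref{T1} is proved. \done

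\section{An average inequality at infinity and its application}

In this section $\mu$ satisfies (\ref{M}). We write
$$m=n-1,\qquad\alpha=1+2s,\qquad b(x)=1+x_n,\qquad S_T=\{0<x_n<T\},$$
so that $n+2s=m+\alpha$. Fix $D\ge3$ with $\omega(D)\le\frac12$. For $R\ge3$ let
$$\lambda(R)=\left\{\begin{array}{ll}R^{-\alpha},&s<1/2,\\ R^{-2}\log R,&s=1/2,\\ R^{-2},&s>1/2.\end{array}\right.$$
Then $R^{-\alpha}\le\lambda(R)\le1$, the function $R\lambda(R)$ is decreasing, and $R^3\lambda(R)$ is increasing. Constants $c,C$ depend only on $n,s,A,\omega$, and $C_T$ may depend on $T$ as well.

\subsection{The proof of Lemma \ref{L1}}

We begin with inequalities of Poincar\'e, Nash and Hardy type.

\begin{lem}\label{fun}
Let $g$ be bounded and measurable, $R\ge T\ge D$, and $Z=Q_R\cap S_T$. Then
\begin{gather}
\iint_{Z\times Z}(g(x)-g(y))^2d\mu(x)d\mu(y)\le C_T\frac{R^m}{\lambda(R)}\,\cE(g;Z),\label{poi}\\
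\int_{S_T}g^2d\mu\le\frac{C_T}{\lambda(R)}\,\cE(g)+\frac C{R^m}\Big(\int_{S_T}|g|\,d\mu\Big)^2,\label{nash}\\
\int g^2\min\{\lambda(R),b^{-\alpha}\}\,d\mu\le C\,\cE(g)+C\lambda(R)\int_{S_D}g^2d\mu .\label{har}
\end{gather}
\end{lem}

\textbf{Proof.} Let $Q'=(-R,R)^m$, and let $\bar g(x')$ be the mean of $g(x',\cdot)$ over $(0,T)$ with weight $h(x',\cdot)$. This weight has total mass between $\frac12$ and $1$. In $S_T$ we have $|x-y|\le T(1+|x'-y'|)$. Hence
\begin{equation}\label{jen}
\iint_{Q'\times Q'}\frac{(\bar g(x')-\bar g(y'))^2}{(1+|x'-y'|)^{m+\alpha}}\,dx'dy'+\int_Z(g-\bar g)^2d\mu\le C_T\,\cE(g;Z).
\end{equation}
For the first term this is Jensen's inequality. For the second, we use that the mean minimizes the quadratic deviation: we replace $\bar g(x')$ by $g(y)$, and average over $y\in Z$ with $|y'-x'|<1$.

Let $I(\ell)$ be the integral of $(\bar g(x')-\bar g(y'))^2$ over the pairs in $Q'\times Q'$ with $|x'-y'|_\infty\le2\ell$. Divide the segment from $x'$ to $y'$ into $N$ equal parts. The map from $(x',y')$ to the endpoints of any one part has Jacobian $N^{-m}$. So the Cauchy--Schwarz inequality gives $I(R)\le N^{m+2}I(R/N)$. With $\ell=R/N$, this reads
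$$R^{-m-2}\ell^{2-\alpha}I(R)\le\ell^{-m-\alpha}I(\ell).$$
Sum over $\ell=2^{-j}R\in[1,R]$. The left sides add up to at least $cR^{-m}\lambda(R)I(R)$, and the right sides to at most $C$ times the first term in (\ref{jen}). Together with the bound for the second term, this proves (\ref{poi}).

Next, $\mu(Z)\ge cR^m$ and
$$\int_Zg^2d\mu=\frac1{2\mu(Z)}\iint_{Z\times Z}(g(x)-g(y))^2d\mu\,d\mu+\frac1{\mu(Z)}\Big(\int_Zg\,d\mu\Big)^2.$$
Tile $S_T$ by horizontal translates of $Z$, apply (\ref{poi}) in each of them, and sum. This gives (\ref{nash}).

For (\ref{har}), let $Y_x=\{y\in S_D\mid|y'-x'|<b(x)\}$. Then $\mu(Y_x)\ge c\,b(x)^m$, and $|x-y|\le Cb(x)$ on $Y_x$. Averaging $|g(x)|\le|g(x)-g(y)|+|g(y)|$ over $Y_x$, we find
$$g(x)^2\le Cb(x)^\alpha\int\frac{(g(x)-g(y))^2}{|x-y|^{m+\alpha}}\,d\mu(y)+C\,G^*(x')^2.$$
Here $G^*$ is the Hardy--Littlewood maximal function in $\R^m$ of $G(y')=\int_0^D|g|h\,dy_n$. By the maximal theorem,
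$$\int G^*(x')^2d\mu=\int_{\R^m}(G^*)^2dx'\le C\int_{\R^m}G^2dx'\le C\int_{S_D}g^2d\mu ,$$
and (\ref{har}) follows. \done

We now estimate the cost of the cutoff. For $R\ge3$ define
$$W_R(x)=\left\{\begin{array}{ll}\min\{\lambda(R),b(x)^{-\alpha}\},&x\in Q_{4R},\\ R^m|x|^{-m-\alpha},&x\in\R^n_+\setminus Q_{4R}.\end{array}\right.$$
Directly from the definition,
\begin{equation}\label{W}
\begin{gathered}
W_R\ge cR^{-\alpha}\ \mbox{ in }Q_{4R},\qquad W_R\le CW_{4R},\\
W_R\le C\lambda(R)(1+|x'|/R)^{-m-\alpha}.
\end{gathered}
\end{equation}

\begin{lem}\label{cut}
For bounded measurable $v\ge0$ and $R\ge3$,
\begin{equation}\label{cut1}
\cB_R(v)\le C\int v^2W_R\,d\mu .
\end{equation}
Moreover, for each $\eps\in(0,1)$ there is $T\ge D$, independent of $v$ and $R$, such that
\begin{equation}\label{cut2}
\cB_R(v)\le C\eps\int v^2W_R\,d\mu+\frac C\eps\,\lambda(R)\int_{Q_{4R}\cap S_T}v^2d\mu .
\end{equation}
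\end{lem}

\textbf{Proof.} For $T\ge0$ put
$$\Gamma_T(x)=\int_{\{y_n\ge T\}}\frac{(\eta_R(x)-\eta_R(y))^2}{|x-y|^{m+\alpha}}\,d\mu(y).$$
By (\ref{M}), the measure of $B_\ell(x)\cap\{y_n\ge T\}$ is bounded both by $C\ell^m\omega(T)$ and by $C\ell^m\min\{1,\ell/b(x)\}^s$. Taking a geometric mean of these bounds and decomposing into dyadic annuli, we get
$$\Gamma_T(x)\le C\omega(T)^{1-s}\int_0^\infty\min\Big\{1,\frac\ell R\Big\}^2\min\Big\{1,\frac\ell{b(x)}\Big\}^{s^2}\frac{d\ell}{\ell^{1+\alpha}} .$$
The integral converges at zero because $2+s^2-\alpha=(1-s)^2>0$. Since $b\ge1$, it is at most $C\lambda(R)$. In $Q_{4R}$ we have $R\ge b/5$, so there it is also at most $Cb^{-\alpha}$. Thus
\begin{equation}\label{Gam}
\Gamma_T\le C\omega(T)^{1-s}W_R\quad\mbox{in }Q_{4R}.
\end{equation}
Outside $Q_{4R}$ we have $\Gamma_0(x)\le C\mu(Q_{2R})|x|^{-m-\alpha}$. So $\Gamma_0\le CW_R$ everywhere, and (\ref{cut1}) follows from $2v(x)v(y)\le v(x)^2+v(y)^2$.

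For (\ref{cut2}), let $Z=Q_{4R}\cap S_T$ and $Y=Q_{4R}\setminus S_T$. Up to symmetry, three kinds of pairs $(x,y)$ contribute to $\cB_R(v)$.

If $x\in Z$, we use $2v(x)v(y)\le\eps^{-1}v(x)^2+\eps v(y)^2$ and $\Gamma_0\le CW_R$. These pairs contribute at most the right side of (\ref{cut2}).

By (\ref{Gam}), the pairs with $x,y\in Y$ contribute at most $C\omega(T)^{1-s}\int v^2W_R\,d\mu$.

In the remaining pairs, $x\in Y\cap Q_{2R}$ and $y\notin Q_{4R}$. We have $\mu(Y)\le C\omega(T)R^m$ and $\int_{Q_{4R}^c}|y|^{-m-\alpha}d\mu\le CR^{-\alpha}$. By the Cauchy--Schwarz inequality and (\ref{W}), these pairs contribute at most
$$C\Big(\omega(T)R^m\int_Yv^2d\mu\Big)^{\frac12}\Big(R^{-\alpha}\int_{Q_{4R}^c}\frac{v^2d\mu}{|y|^{m+\alpha}}\Big)^{\frac12}\le C\omega(T)^{\frac12}\int v^2W_R\,d\mu .$$
It remains to choose $T$ with $\omega(T)^{1-s}+\omega(T)^{1/2}\le\eps$. \done

\textbf{Proof of Lemma \ref{L1}.} Set
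$$N_R(v)=\frac1{R^m\lambda(R)}\int v^2W_R\,d\mu .$$
We use De Giorgi's truncations, one at each scale. We claim that there are constants $K\ge4$, $M$ and $r_1$ such that, for all $v=(\sigma-k)^+$, $a>0$ and $r\ge r_1$,
\begin{equation}\label{dec}
N_{4Kr}(v)\le a^2\quad\Longrightarrow\quad N_r\big((v-Ma)^+\big)\le a^2/4 .
\end{equation}
Write $R=Kr$ and $\tilde v=(v-Ma)^+=(\sigma-k-Ma)^+$. The parameters are chosen in the order $K,\eps,T,\theta,M,r_1$, where $T=T(\eps)$ comes from Lemma \ref{cut}. Only $r_1$ depends on $R_0$.

\step1 \emph{The function $\tilde v$ is small in $Q_{4R}\cap S_T$.}

By (\ref{C1}), (\ref{cut1}) and $\tilde v\le v$,
$$\cE(\eta_{4R}\tilde v)\le Ca^2R^m\lambda(R).$$
For large $R$ we have $W_{4R}=\lambda(4R)$ in $Q_{16R}\cap S_T$. Since $\tilde v\le v^2/(Ma)$, it follows that
$$\int_{S_T}\eta_{4R}\tilde v\,d\mu\le CaR^m/M.$$
Let $\theta\in(0,1)$, and apply (\ref{nash}) to $\eta_{4R}\tilde v$ with $\theta R$ in place of $R$. As $\lambda(R)\le\theta\lambda(\theta R)$, we obtain
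\begin{equation}\label{s1}
\int_{Q_{4R}\cap S_T}\tilde v^2d\mu\le\big(C_T\theta+C\theta^{-m}M^{-2}\big)a^2R^m\le\eps^2a^2R^m,
\end{equation}
once $\theta$ is small and then $M$ and $r_1$ are large.

\step2 \emph{Proof of (\ref{dec}).}

By (\ref{C1}), (\ref{cut2}), (\ref{s1}) and $W_R\le CW_{4R}$,
$$\cE(\eta_R\tilde v)\le C\eps a^2R^m\lambda(R).$$
Then (\ref{har}), applied to $\eta_R\tilde v$, and (\ref{s1}) give
$$\int_{Q_R}\tilde v^2W_R\,d\mu\le C\eps a^2R^m\lambda(R).$$
From the definition of the weights and (\ref{W}), we have $W_r\le CK^3W_R$ in $Q_R$, and $W_r\le CK^{-m}W_{4R}$ outside $Q_R$. Since $\lambda(R)\le\lambda(r)/K$,
$$N_r(\tilde v)\le C\big(K^3\eps+K^{-m}\big)\frac{R^m\lambda(R)}{r^m\lambda(r)}\,a^2\le C\big(K^{m+2}\eps+K^{-1}\big)a^2 .$$
Here $C$ does not depend on the parameters. Taking $K$ large and then $\eps$ small gives (\ref{dec}).

\step3 \emph{Iteration.}

Let $a>0$ be such that $N_{R_j}(v)\le a^2$ along a sequence $R_j\to\infty$. Fix $r_2\ge r_1$, and choose integers $i_j\to\infty$ with $\rho_j:=(4K)^{-i_j}R_j\in[r_2,4Kr_2)$. Applying (\ref{dec}) successively with $a,a/2,a/4,\dots$, we get
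$$N_{\rho_j}\big((v-2Ma)^+\big)\le4^{-i_j}a^2\to0 .$$
On $Q_{r_2}$, the weights $W_{\rho_j}/(\rho_j^m\lambda(\rho_j))$ have a positive lower bound independent of $j$. So $v\le2Ma$ in $Q_{r_2}$. Since $r_2$ is arbitrary,
$$\sup v^2\le4M^2\liminf_{R\to\infty}N_R(v).$$
The lemma now follows from the last inequality in (\ref{W}). \done

\subsection{The proof of Theorem \ref{T2}}

Suppose that $\sigma$ is not constant. The hypotheses are invariant under $\sigma\mapsto a\sigma+a'$ with $a\ne0$, so we may assume that $\sup\sigma=1$ and $\inf\sigma=-1$.

Fix $T\ge D$ and $K\ge1$, and let $Z_R=Q_R\cap S_T$. Replacing $\sigma$ by $-\sigma$ if necessary, we have
$$\mu(Z_R\cap\{\sigma\le0\})\ge\mu(Z_R)/2\ge cR^m$$
along a sequence $R\to\infty$. For $0<\delta<\frac12$ let $g=\log(1+\delta-\sigma)$. By (\ref{C2}), (\ref{cut1}) and (\ref{W}),
$$\cE(g;Z_R)\le C\int W_R\,d\mu\le CR^m\lambda(R).$$
Now $g\ge0$ where $\sigma\le0$, and $g\le\log2\delta<0$ where $\sigma>1-\delta$. Hence (\ref{poi}) shows that, along this sequence,
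$$\mu(Z_R\cap\{\sigma>1-\delta\})\le\frac{C_TR^m}{(\log2\delta)^2}.$$

Apply Lemma \ref{L1} to $v=(\sigma-1+\delta)^+$, whose supremum is $\delta$, using the radii $r=R/K$. We split the integral into the parts over $\{x_n\ge T\}$, $\{|x'|_\infty\ge R\}$ and $Z_R$. This gives
$$\delta^2\le C\delta^2\Big(\omega(T)+K^{-\alpha}+\frac{C_TK^m}{(\log2\delta)^2}\Big).$$
Taking first $T$ and $K$ large, and then $\delta$ small, we reach a contradiction. Theorem \ref{T2} is proved. \done

\section{The rigidity of the domain}

We now prove Theorems \ref{T3} and \ref{T4}.
\medskip

\emph{Outline of the proof.} By Theorem \ref{T1}, $\Omega$ is the epigraph of an $L$-Lipschitz function $\varphi$, and $\varphi-\psi$ is bounded. We may therefore take $\psi=\varphi$, so that $\Omega=\{H>0\}$. As before, $T_0\ge1$ is such that $u\ge1-\delta_0$ in $\{H\ge T_0\}$.

For $p=(x',t)\in\Sigma:=\R^{n-1}\times(0,1)$, define $X(p)$ by
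$$u(x',X(p))=t.$$
By Theorem \ref{T1}, $X$ is $C^1$, increasing in $t$, and $L$-Lipschitz in $x'$. Our aim is to show that $\partial_iX$ is constant for each $i<n$. Put
$$h(x',\tau)=\partial_nu(x',\varphi(x')+\tau),\qquad\Theta(p)=(x',X(p)-\varphi(x')).$$
Then $\Theta:\Sigma\to\R^n_+$ is a homeomorphism which carries Lebesgue measure to $d\mu=h\,dx$.

We first check that $\mu$ satisfies (\ref{M}). Next we show that $u$ has the same blow-up, up to rotation, at almost all boundary points. We then slide $X$ in the direction $e_i$. The difference satisfies a linear equation with a symmetric kernel, up to an error which disappears in the limit because the blow-ups agree. This yields (\ref{C1}) and (\ref{C2}) for $\partial_iX$, and Theorem \ref{T2} finishes the argument.
\medskip

\textbf{Proof of Theorem \ref{T3}.}

\step1 \emph{The measure $\mu$ satisfies (\ref{M}).}

The first and third conditions follow from (H). For $a\le1$ the second follows from (\ref{hol}). For $a\ge1$ it suffices to prove that
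\begin{equation}\label{far}
\partial_nu\le C/H\quad\mbox{in }\{H\ge1\},
\end{equation}
because $\min\{1,C\ell/a\}\le C(\ell/a)^s$.

When $1\le H\le2T_0$, (\ref{far}) follows from (\ref{reg}). Let $H(x)\ge2T_0$, $r_0=H(x)/(2+2L)$, and $w=u(\cdot+\tau e_n)-u\ge0$ with $\tau>0$. In $B_{r_0}(x)$ we have $H\ge T_0$, and so $\fl w\le0$. By Lemma \ref{avg}(ii) applied to $-w$, we get $w(x)\le P_{B_r(x)}w(x)$ for $r\le r_0$. Averaging over $r\in(r_0/2,r_0)$ removes the singularity of the kernel, and gives
$$w(x)\le C\int_{\R^n}\frac{r_0^{2s}\,w(x+y)}{(r_0+|y'|)^{n+2s}}\,dy=\frac{C\tau}{r_0}.$$
Here we used that the integral of $w$ over each vertical line equals $\tau$. Dividing by $\tau$ and letting $\tau\to0$, we obtain (\ref{far}).

\step2 \emph{Let $\varphi$ be differentiable at $x'$, let $x_0=(x',\varphi(x'))$, and let $\nu$ be the inner normal there. Then, locally uniformly,}
\begin{equation}\label{blow}
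u_{x_0,r}\to c_0U_\nu\quad\mbox{as }r\to0 .
\end{equation}

The sets $(\Omega-x_0)/r$ converge to $\{z\cdot\nu>0\}$. By (F3), every sequence of radii tending to zero has a subsequence $r_j$ along which the limit is $aU_\nu$. We must show that $a=c_0$.

Choose $R_j\to\infty$ so slowly that $R_jr_j\to0$ and that, inside $B_{3R_j}$, the set $\Omega_j=(\Omega-x_0)/r_j$ contains $\{z\cdot\nu>R_j^{-2}\}$ and is contained in $\{z\cdot\nu>-R_j^{-2}\}$. Let $z_j^\pm$ be a nearest point of $\partial\Omega_j$ to $\pm R_j\nu$. Since $0\in\partial\Omega_j$, we have $|z_j^\pm\mp R_j\nu|\le R_j$. Therefore
$$|z_j^\pm|^2\le2R_j|z_j^\pm\cdot\nu|\le2/R_j\to0 .$$
So, with $x_j^\pm=x_0+r_jz_j^\pm$, the functions $u_{x_j^\pm,r_j}$ also converge to $aU_\nu$. There is an interior tangent ball at $x_j^+$ and an exterior one at $x_j^-$, with radii $(1+o(1))R_jr_j$ and normals tending to $\nu$. Now (\ref{i1}) with $t=r_j$ gives $a\le c_0$, and Lemma \ref{ext} gives $a\ge c_0$.

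\step3 \emph{Cancellation of the boundary layers.}

For $0<\eps\le1$ let $K_\eps(z)=C_{n,s}|z|^{-n-2s}\mathbf 1_{\{|z|>\eps\}}$, and set
$$L_\eps u(x)=\int(u(x)-u(y))K_\eps(x-y)\,dy,\qquad E_\eps(x',t)=L_\eps u(x',X(x',t))-f(t).$$
We claim that for every $\tau>0$ and every bounded measurable $Q'\subset\R^{n-1}$,
\begin{equation}\label{err}
\int_{Q'}\int_0^1\big|E_\eps(x'+\tau e_i,t)-E_\eps(x',t)\big|\,dt\,dx'\to0\quad\mbox{as }\eps\to0 .
\end{equation}

Let $x=(x',X(x',t))$. By (\ref{hol}), $|E_\eps|\le C\eps^{-s}$. By the equation, $-E_\eps(x',t)$ is the part of the integral defining $\fl u(x)$ that comes from $B_\eps(x)$. So if $d(x)\ge2\eps$, (\ref{reg}) gives $|E_\eps|\le C\eps^{\gamma-2s}d(x)^{s-\gamma}$. Also $t\le Cd(x)^s$. Writing $t=\eps^s\vartheta$, we obtain
\begin{equation}\label{dom}
\eps^s|E_\eps(x',\eps^s\vartheta)|\le C\min\{1,\vartheta^{-(\gamma-s)/s}\},\qquad0<\vartheta<\eps^{-s}.
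\end{equation}
The right side is integrable on $(0,\infty)$, because $\gamma>2s$.

Now fix $\vartheta>0$, and let $x',x_0,\nu$ be as in Step 2. Write $x=x_0+\eps z_\eps$. Then $z_\eps$ is a positive multiple of $e_n$, and $u_{x_0,\eps}(z_\eps)=\vartheta$. Since $u$ is monotone in $x_n$, $c_0>0$ and $\nu_n>0$, (\ref{blow}) implies that $z_\eps\to z_*$, where $z_*\cdot\nu=(\vartheta/c_0)^{1/s}$. Using (\ref{blow}) again, and the bound $u_{x_0,\eps}\le C|z|^s$, we find
$$\eps^sE_\eps(x',\eps^s\vartheta)=L_1u_{x_0,\eps}(z_\eps)-\eps^sf(\eps^s\vartheta)\to c_0\,L_1U_\nu(z_*).$$
The kernel $K_1$ is radial, so this limit depends only on $\vartheta$, and not on $x'$.

By Rademacher's theorem, for almost every $x'$ the function $\varphi$ is differentiable at both $x'$ and $x'+\tau e_i$. The substitution $t=\eps^s\vartheta$, the bound (\ref{dom}) and dominated convergence now prove (\ref{err}).

\step4 \emph{Sliding the level sets.}

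Write $p=(x',t)$ and $q=(y',t')$ for points of $\Sigma$, and let
$$G_\eps(z',a)=\int_{-\infty}^aK_\eps(z',z_n)\,dz_n .$$
Since $u(y)=\int_0^1\mathbf 1_{\{y_n>X(y',t')\}}\,dt'$, Fubini's theorem gives
\begin{equation}\label{lev}
E_\eps(p)+f(t)=t\,\|K_\eps\|_{L^1}-\int_\Sigma G_\eps\big(x'-y',X(p)-X(q)\big)\,dq .
\end{equation}
For $\tau>0$ and $0\le\theta\le1$ put
$$w_\tau(p)=\frac{X(x'+\tau e_i,t)-X(x',t)}\tau,\qquad X_\theta=X+\theta\tau w_\tau,$$
$$J_{\eps,\tau}(p,q)=\int_0^1K_\eps\big(x'-y',X_\theta(p)-X_\theta(q)\big)\,d\theta .$$
The kernel $J_{\eps,\tau}$ is nonnegative, symmetric, and at most $C_\eps(1+|x'-y'|)^{-n-2s}$. Also $|w_\tau|\le L$. Write (\ref{lev}) at the point $(x'+\tau e_i,t)$, shift $y'$ by $\tau e_i$, and subtract the result from (\ref{lev}). The terms depending only on $t$ cancel, and we get
$$\int_\Sigma(w_\tau(p)-w_\tau(q))J_{\eps,\tau}(p,q)\,dq=\frac{E_\eps(x',t)-E_\eps(x'+\tau e_i,t)}\tau .$$
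Multiply by a bounded function $\phi$ with bounded support, integrate, and symmetrize. By (\ref{err}), for fixed $\tau$,
\begin{equation}\label{weak}
\iint_{\Sigma\times\Sigma}[w_\tau]\,[\phi]\,J_{\eps,\tau}\,dp\,dq\to0\quad\mbox{as }\eps\to0,
\end{equation}
where $[g]$ stands for $g(p)-g(q)$. Note that $\phi$ need not vanish near $t=0$.

\step5 \emph{The energy inequalities.}

Let $R\ge T_0$ and $\eta=\eta_R\circ\Theta$. We first find an integrable majorant of $[\eta]^2J_{\eps,\tau}$. With $\hat t=\max\{t,\frac12\}$, put
$$\varrho(p,q)=|x'-y'|+|t-t'|^{1/s}+|\hat t-\hat t'|.$$
By (\ref{reg}), $\partial_nu\le C$ in $\{u\ge\frac12\}$. Together with (\ref{hol}), this gives
$$X(z',t)-X(z',t')\ge c\big(|t-t'|^{1/s}+|\hat t-\hat t'|\big)\qquad\mbox{for all }z'\mbox{ and }t>t'.$$
This bound and the $L$-Lipschitz bound in $z'$ pass to $X_\theta$, which is a convex combination of translates of $X$. Hence
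$$J_{\eps,\tau}\le C\varrho^{-n-2s}\quad\mbox{uniformly in }\eps\mbox{ and }\tau.$$
The function $\eta$ is Lipschitz in $x'$. It varies with $t$ only where $|x'|_\infty\le2R$ and $R\le X-\varphi\le2R$. On this compact set, $t\ge\frac12$ and $\partial_tX$ is bounded. Thus $|[\eta]|\le C_R\min\{1,\varrho\}$. Finally,
$$|\{q\mid\varrho(p,q)\le\ell\}|\le C\ell^{n-1}\min\{1,\ell^s\}.$$
Since $2+(n-1+s)>n+2s$ and $\eta$ has bounded support, we conclude that
\begin{equation}\label{maj}
[\eta]^2\varrho^{-n-2s}\in L^1(\Sigma\times\Sigma).
\end{equation}

Let $v=(w_\tau-k)^+$. We have the pointwise relations
$$[w_\tau][\eta^2v]\ge[v][\eta^2v]=[\eta v]^2-v(p)v(q)[\eta]^2 .$$
So (\ref{weak}) with $\phi=\eta^2v$ gives, as $\eps\to0$,
\begin{equation}\label{e1}
\iint[\eta v]^2J_{\eps,\tau}\le\iint v(p)v(q)[\eta]^2J_{\eps,\tau}+o(1).
\end{equation}

Next let $k>\sup\partial_iX$ and $z=k-w_\tau$. Then $z\ge k-\sup\partial_iX>0$, because $w_\tau$ is an average of values of $\partial_iX$. We have
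$$[z][\eta^2/z]=[\eta]^2-z(p)z(q)[\eta/z]^2,\qquad z(p)z(q)[1/z]^2\ge[\log z]^2 .$$
So (\ref{weak}) with $\phi=\eta^2/z$ gives
\begin{equation}\label{e2}
\iint_{\{\eta=1\}\times\{\eta=1\}}[\log z]^2J_{\eps,\tau}\le\iint[\eta]^2J_{\eps,\tau}+o(1).
\end{equation}

In (\ref{e1}) and (\ref{e2}), let first $\eps\to0$ and then $\tau\to0$. We use Fatou's lemma on the left, and (\ref{maj}) with dominated convergence on the right. Then $w_\tau\to\partial_iX$ pointwise, and for $p\ne q$ the kernels tend to
$$C_{n,s}\big|\big(x'-y',X(p)-X(q)\big)\big|^{-n-2s}.$$
Since $\varphi$ is Lipschitz, this kernel is comparable to $|\Theta(p)-\Theta(q)|^{-n-2s}$, with constants depending only on $n,s,L$. Changing variables by $\Theta$, we see that
$$\sigma=\partial_iX\circ\Theta^{-1}$$
satisfies (\ref{C1}) and (\ref{C2}), with a constant independent of $R$ and $k$. As (\ref{weak}) also holds for $-w_\tau$, the same is true of $-\sigma$.

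By Step 1 and Theorem \ref{T2}, $\partial_iX$ is constant for $i=1,\dots,n-1$. Hence
$$X(x',t)=\mathbf a\cdot x'+X(0,t)$$
for some $\mathbf a\in\R^{n-1}$. Letting $t\to0$, we get $\varphi(x')=\mathbf a\cdot x'+\varphi(0)$. So $\Omega$ is a half space, and $u$ is a function of $x_n-\mathbf a\cdot x'$. Theorem \ref{T3} is proved. \done

\textbf{Proof of Theorem \ref{T4}.} We may assume that $\delta_0<\frac12$, and we only have to verify (H). The arguments are standard, compare \cite{BCN, DSV}.

Since $f\le0$ on $[1,\infty)$, Lemma \ref{avg}(iii) applied to $1-u$ gives $u\le1$. In particular $f(u)\ge0$. If $B$ is an interior tangent ball, then $u\ge P_Bu\ge c\,q^s$ in $B$, with $q$ as in (F1). So $c_0>0$ by (\ref{B1}).

Finally, fix $\beta\in(0,1)$. By (\ref{f}), there is $\delta>0$ with $f(t)\ge\delta t$ on $[0,\beta]$. Choose $R$ so large that the first Dirichlet eigenvalue $\lambda_1$ of $\fl$ in $B_R$ is less than $\delta$. Let $\phi$ be the corresponding positive, radially decreasing eigenfunction, extended by zero and normalized by $\phi(0)=1$. If $H(x)$ is large, then $\overline{B_R(x)}\subset\Omega$. Let $\tau$ be the largest number in $(0,\beta]$ with $\tau\phi(\cdot-x)\le u$. If $\tau<\beta$, equality holds at some $y\in B_R(x)$, and
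$$0\ge\fl\big(u-\tau\phi(\cdot-x)\big)(y)=f(u(y))-\lambda_1u(y)>0,$$
which is absurd. Hence $u(x)\ge\beta$. Thus $u\to1$ uniformly as $H\to\infty$, and Theorem \ref{T3} applies. \done

\end{document}
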